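\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Cm}{\mathsf{C}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Entropy of intervals]{Entropy of Intervals in the XX Chain and in the Discrete Sine Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of the XX spin chain defines a probability measure on configurations of $N$ particles on a cycle with $L$ sites. A conjecture of Alcaraz and Rajabpour predicts that the Shannon mutual information between an arc of $\ell$ sites and its complement grows as $\frac14\ln\left(\frac L\pi\sin\frac{\pi\ell}L\right)$. We prove this law at every density, with an error bounded uniformly in $\ell$ and $L$. It follows that the entropy of $\ell$ consecutive sites of the discrete sine process is $h\ell+\frac18\ln\ell+O(1)$.
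\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $0<N<L$ be integers, let $\ZZ_L$ be the cycle with $L$ sites and let $z_x=e^{2\pi\ii x/L}$. Give a subset $Y\subset\ZZ_L$ the weight
\begin{equation*}
P_L(Y)=L^{-|Y|}\prod_{\{x,y\}\subset Y}|z_x-z_y|^2 .
\end{equation*}
By the Cauchy--Binet formula the weights of the $N$--element subsets add up to one. The resulting probability measure $\mathbb P_L^N$ describes the positions of the up spins in the state of lowest energy, among states with $N$ up spins, of the XX chain $-\sum_x(\sigma^{\mathrm x}_x\sigma^{\mathrm x}_{x+1}+\sigma^{\mathrm y}_x\sigma^{\mathrm y}_{x+1})$.

Let $X_x$ be the indicator that the site $x$ is occupied, and let $H$ denote Shannon entropy with natural logarithms. The entropy of an arc, and the mutual information between the arc and its complement, are
\begin{equation*}
H_L^N(\ell)=H(X_1,\dots,X_\ell),\qquad
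I_L^N(\ell)=H_L^N(\ell)+H_L^N(L-\ell)-H_L^N(L).
\end{equation*}
Denote the density by $\rho=N/L$ and the chord length by $d_L(\ell)=\frac L\pi\sin\frac{\pi\ell}{L}$. With $\gamma$ being Euler's constant, put
\begin{equation}\label{eq:h}
h(\rho)=\int_0^\rho\ln\frac{\Gamma(t)}{\Gamma(1-t)}\,dt-\gamma\rho(1-\rho).
\end{equation}

Our main result establishes the logarithmic law conjectured by F.~Alcaraz and M.~Rajabpour \cite{AR} in the case of the XX chain.

\begin{theorem}\label{thm:main}
For any $\varepsilon>0$ there exists a constant $C$ such that, whenever $\varepsilon\le\rho\le1-\varepsilon$ and $1\le\ell\le L-1$, we have
\begin{equation*}
\left|H_L^N(\ell)-h(\rho)\ell-\frac18\ln d_L(\ell)\right|\le C,
\qquad
\left|I_L^N(\ell)-\frac14\ln d_L(\ell)\right|\le C.
\end{equation*}
\end{theorem}

The discrete sine process of density $\rho\in(0,1)$ is the determinantal process on $\ZZ$ with kernel $\frac{\sin\pi\rho(x-y)}{\pi(x-y)}$. It is the limit of $\mathbb P_L^N$ as $L\to\infty$.

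\begin{corollary}\label{cor:sine}
For the discrete sine process of density $\rho$ we have
\begin{equation*}
H(X_1,\dots,X_\ell)=h(\rho)\ell+\frac18\ln\ell+O(1).
\end{equation*}
The mutual information between $(X_1,\dots,X_\ell)$ and the past $(X_x)_{x\le0}$ is $\frac18\ln\ell+O(1)$.
\end{corollary}

{\it Note}: The prediction of \cite{AR} also asserts that the remainder $I_L^N(\ell)-\frac14\ln d_L(\ell)$ tends to a constant. We prove that it is bounded. We do not prove that it converges.

\subsection{Earlier work on the conjecture}
Alcaraz and Rajabpour proposed that the mutual information in a critical chain with central charge $c$ grows as $\frac c4\ln d_L(\ell)$. The XX chain has $c=1$. Their evidence was a calculation for harmonic oscillators, where the measure is Gaussian, and numerical data for spin chains. J.-M.~St\'ephan \cite{St} derived the coefficient $\frac14$ for chains with $c=1$ by arguments of conformal field theory. For the Ising chain he found numerically that $c=\frac12$ must be replaced by $0.48016\ldots$, so the coefficient cannot be read off from the central charge in general. We are not aware of an earlier proof of the law for a spin chain.

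The entropy $H_L^N(L)$ of the whole cycle is much more accessible, because $P_L$ is the explicit weight of a lattice Coulomb gas \cite{Ga}. It was analyzed in \cite{SFMP}, and we claim no novelty for the linear term $h(\rho)$. Entropy rates of general stationary determinantal processes were studied in \cite{LS,ST}. The entanglement entropy of an interval, which is an upper bound for the mutual information, depends only on the spectrum of the truncated kernel and grows as $\frac13\ln\ell$ in the infinite chain \cite{JK}. The Shannon entropy of an arc is a sum over $2^\ell$ determinants and has no such description.

\subsection{Entropy of the Plancherel and Schur--Weyl measures}
Our method comes from the entropy theorems for random Young diagrams, due to A.~Bufetov \cite{Bu} for the Plancherel measure and to S.~Mkrtchyan \cite{Mk} for the Schur--Weyl measures. Both rest on a variational formula of the kind found by Vershik and Kerov \cite{VK}. Minus the logarithm of the probability of a diagram is written as the squared $\frac12$--Sobolev norm of its deviation from the limit shape plus short--range terms, and the two parts are evaluated separately using the correlations of the sine process.

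The measure $\mathbb P_L^N$ satisfies a formula of the same kind, but its marginal on an arc does not. We construct a substitute for the marginal which does, up to a bounded error. The short--range part of the formula then contributes only to the linear term, and the Sobolev part produces the logarithm. Since the boundary of a random diagram converges in the bulk to the sine process \cite{BOO,Mk}, Corollary \ref{cor:sine} also gives the limiting entropy of $\ell$ consecutive steps of that boundary.

\subsection{Outline of the paper}
Section \ref{sec:background} contains the variational formula and two known results on Toeplitz determinants. The Sobolev part of the formula defines a Gaussian vector on the cycle. In Section \ref{sec:cov} we estimate its covariance matrix and compare it with that of the particles.

In Section \ref{sec:proof} we bound from above the entropy of an arc, both unconditionally and given an adjacent arc. For this we close the arc into a cycle by reflection and average the resulting weight over a Gaussian external field. Such a use of Gaussian fields is familiar as the Hubbard--Stratonovich transformation, and the way we apply Jensen's inequality to the mixture is the standard variational bound on code length \cite{HC}. The two upper bounds add up to the entropy of the whole cycle, up to a constant, and therefore both are sharp.

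The argument needs a bound on the partition function of the reflected weight in an arbitrary external field, with the exact Gaussian constant. This is proved in Section \ref{sec:partition}.

\section{Background}\label{sec:background}

We assume $\varepsilon\le\frac12$, $\varepsilon\le\rho\le1-\varepsilon$ and $L\ge3$. Up to the end of Section \ref{sec:proof}, the constants $C$, $c$ and those implied by $O(\cdot)$ depend only on $\varepsilon$. We write $\eta_x=X_x-\rho$.

\subsection{Circulant and reflected matrices}
An arc is a set of consecutive sites. An arc with $n$ sites is identified with $\{1,\dots,n\}$. We denote by $T_A$ the principal submatrix of $T$ indexed by $A$, and by $T^+$ the pseudoinverse of $T$.

By a symbol we mean an even real function $g$ of period $1$. Let $\Cm_L(g)$ be the $L\times L$ matrix with eigenvalue $g(j/L)$ on the vector $(z_x^j)_x$. Let $\Rm_n(g)$ be the $n\times n$ matrix with eigenvalue $g(j/2n)$ on the vector $(\cos j\theta_x)_{x=1}^n$, where
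\begin{equation*}
\theta_x=\frac{\pi(x-\frac12)}{n},\qquad 0\le j<n .
\end{equation*}
If $f\in\RR^n$ is extended to a function $\bar f$ on $\ZZ_{2n}$ by the reflection $\bar f(1-x)=\bar f(x)$, then
\begin{equation}\label{eq:reflect}
\ip f{\Rm_n(g)f}=\tfrac12\ip{\bar f}{\Cm_{2n}(g)\bar f}.
\end{equation}
When $g$ is continuous with summable Fourier coefficients $\hat g(r)$, the entries of $\Rm_n(g)$ are
\begin{equation}\label{eq:images}
\Rm_n(g)(x,y)=\sum_{k\in\ZZ}\bigl(\hat g(x-y+2kn)+\hat g(x+y-1+2kn)\bigr).
\end{equation}

We use four symbols. Let $\psi=\Gamma'/\Gamma$. For $0<t<1$ set
\begin{align*}
s(t)&=2\sin\pi t,& u(t)&=-\gamma-\tfrac12\psi(t)-\tfrac12\psi(1-t),\\
v(t)&=u(t)-\frac{\pi}{s(t)},& \omega(t)&=\min\{t,1-t,\rho,1-\rho\},
\end{align*}
and let all four vanish at $t=0$. The identities $\psi(t)=\psi(1+t)-\frac1t$ and $\psi(1)=-\gamma$ show that $v$ is smooth on $[0,1]$, with the value $0$ at both ends. Consequently
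\begin{equation}\label{eq:decay}
|\hat s(r)|+|\hat v(r)|\le\frac{C}{1+r^2}.
\end{equation}
The matrices $\Cm_L(s)^2$ and $\Rm_n(s)^2$ are the graph Laplacians of the cycle and of the path. In particular, for $f\in\RR^n$,
\begin{equation*}
\|\nabla f\|^2:=\sum_{x=2}^n(f(x)-f(x-1))^2=\|\Rm_n(s)f\|^2 .
\end{equation*}
The product of the nonzero eigenvalues is $L$ for $\Cm_L(s)$ and $\sqrt n$ for $\Rm_n(s)$.

\subsection{A variational formula for the measures}

\begin{proposition}\label{prop:var}
For every $Y\subset\ZZ_L$ we have $-\ln P_L(Y)=\ip{\one_Y}{\Cm_L(u)\one_Y}$. Hence
\begin{equation}\label{eq:var}
-\ln P_L(Y)=\pi\ip{\eta}{\Cm_L(s)^+\eta}+\ip{\eta}{\Cm_L(v)\eta},\qquad\eta=\one_Y-\rho .
\end{equation}
\end{proposition}

\begin{proof}
We have $-\ln P_L(Y)=\sum_{x,y\in Y}U(x-y)$, where $U(0)=\ln L$ and $U(r)=-\ln(2\sin\frac{\pi r}L)$ for $0<r<L$. The sum of the values of $U$ is zero. For $0<j<L$, Gauss's digamma theorem \cite[(5.4.19)]{DLMF} gives
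\begin{equation*}
\frac{\psi(j/L)+\psi(1-j/L)}2=-\gamma-\ln L+\sum_{r=1}^{L-1}\cos\frac{2\pi jr}L\,\ln\left(2\sin\frac{\pi r}L\right).
\end{equation*}
Thus convolution with $U$ is the matrix $\Cm_L(u)$, which annihilates constants.
\end{proof}

If $\eta$ is the gradient of a height function $\phi$, the first term of \eqref{eq:var} equals $\pi\ip\phi{\Cm_L(s)\phi}$, a discrete squared $\frac12$--Sobolev norm. By \eqref{eq:decay} the second term is short--range. This is the analog of the formula used in \cite{Bu,Mk}.

The measure $\mathbb P_L^N$ is determinantal, and its kernel is the projection onto $N$ consecutive Fourier modes. The variance of $\sum_xX_xz_x^j$ is the number of these modes that leave the set under a shift by $j$, which is $L\omega(j/L)$. So $\eta$ has mean zero and covariance matrix $\Cm_L(\omega)$.

The function $u\omega$, given the value $\frac12$ at $0$ and $1$, is Lipschitz on $[0,1]$ with constant at most $C$. Its integral is $h(\rho)$. Indeed, both quantities are symmetric under $\rho\mapsto1-\rho$ and tend to $0$ as $\rho\to0$, and for $\rho<\frac12$ both have derivative $\int_\rho^{1-\rho}u(t)\,dt$. Taking the expectation in Proposition \ref{prop:var} we obtain
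\begin{equation}\label{eq:total}
H_L^N(L)=\sum_{j=1}^{L-1}u(j/L)\,\omega(j/L)=h(\rho)L+O(1).
\end{equation}

\subsection{Toeplitz and Toeplitz--plus--Hankel determinants}
In the next two statements $b(\theta)=\sum_jb_je^{\ii j\theta}$ is a real trigonometric polynomial, and $a_j$ are the Fourier coefficients of $e^b$. The first combines the strong Szeg\H o theorem with the monotonicity in $m$ of $e^{-mb_0}\det[a_{j-k}]_{0\le j,k<m}$.

\begin{theorem}[see {\cite[Chapters 2 and 6]{Si}}]\label{thm:szego}
For every $m\ge1$,
\begin{equation*}
\ln\det[a_{j-k}]_{0\le j,k<m}\le mb_0+\sum_{j\ge1}j|b_j|^2 .
\end{equation*}
\end{theorem}

\begin{theorem}[Basor and Ehrhardt, \cite{BE}]\label{thm:BE}
Suppose that $b$ is even, and let $\chi_j$ be the Fourier coefficients of $\chi(\theta)=\exp\bigl(-2\ii\sum_{j\ge1}b_j\sin j\theta\bigr)$. For every $m\ge1$,
\begin{multline*}
\det[a_{j-k}+a_{j+k+1}]_{0\le j,k<m}\\
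=\exp\Bigl(mb_0+\sum_{j\ge1\text{ odd}}b_j+\frac12\sum_{j\ge1}jb_j^2\Bigr)
\det\bigl(1+[\chi_{j+k+1}]_{j,k\ge m}\bigr).
\end{multline*}
\end{theorem}

\section{Estimates of the covariance matrices}\label{sec:cov}

Denote
\begin{equation*}
\Sigma=\frac1{2\pi}\Cm_L(s),\qquad D_n=\frac1{2\pi}\Rm_n(s).
\end{equation*}
The matrix $\Sigma$ is the covariance of the Gaussian vector whose energy is the first term of \eqref{eq:var}. Its null space consists of the constants, so $\Sigma_A$ is invertible for every proper subset $A$. For such $A$ let $q_A(y)=\ip{y_A}{\Sigma_A^{-1}y_A}$, with $q_\emptyset=0$.

\subsection{Estimates of traces}

\begin{lemma}\label{lem:trace}
Let $g$ be $s$ or $v$, let $e$ be a symbol with $|e|\le1$, and let $A$ be an arc with $n\le L$ sites. Then
\begin{equation*}
\tr\bigl(\Rm_n(g)\,\Cm_L(e)_A\bigr)=\frac nL\sum_{j=0}^{L-1}g(j/L)\,e(j/L)+O(1).
\end{equation*}
\end{lemma}

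\begin{proof}
Write the entries of $\Cm_L(e)$ as $E(x-y)$, with $E$ even and $L$--periodic. By Parseval's identity the sum of $E(r)^2$ over a period is at most $1$. Therefore $|E|\le1$ and
\begin{equation}\label{eq:E}
\sum_{|r|\le L}\frac{|E(r)|}{1+|r|}\le C.
\end{equation}
Insert \eqref{eq:images} into the trace and fix $r=x-y$. The numbers $x+y-1$ and $2n+1-x-y$ are both at least $|r|+1$. By \eqref{eq:decay}, the terms of \eqref{eq:images} other than $\hat g(x-y)$, summed in absolute value over the pairs with $x-y=r$, give at most $C/(1+|r|)$. By \eqref{eq:E} their contribution to the trace is $O(1)$.

What remains is $\sum_{|r|<n}(n-|r|)\hat g(r)E(r)$. This differs from $n\sum_{r\in\ZZ}\hat g(r)E(r)$ by at most
\begin{equation*}
\sum_{|r|\le L}|r\hat g(r)E(r)|+n\sum_{|r|>L}|\hat g(r)|\le C .
\end{equation*}
Finally, $\sum_r\hat g(r)E(r)=\frac1L\sum_jg(j/L)e(j/L)$.
\end{proof}

\begin{lemma}\label{lem:monotone}
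Let $A$ be an arc with $n\le L$ sites, and extend $D_n$ by zero outside $A$. Then $\Sigma\ge D_n$ and $\tr(\Sigma_A-D_n)\le C$.
\end{lemma}

\begin{proof}
The Laplacian of the cycle dominates the Laplacian of the path $A$, and the square root is operator monotone. This gives the first claim. The second is Lemma \ref{lem:trace} with $g=s$ and $e=1$.
\end{proof}

Let $\tau$ be the average of $2\pi\omega(j/L)/s(j/L)$ over $0\le j<L$, where the term with $j=0$ is taken to be $1$.

\begin{lemma}\label{lem:q}
For an arc $A$ with $n\le L-1$ sites we have $\EE\,q_A(\eta)=\tau n+O(1)$.
\end{lemma}

\begin{proof}
Let $e=(\omega-\frac s{2\pi})/s^2$, with $e(0)=0$. Since $\omega(t)-\frac1{2\pi}s(t)=O(t^3)$ for $0\le t\le\varepsilon$, we have $|e|\le C$. Let $(\partial\phi)(x)=\phi(x)-\phi(x-1)$. Then $\Cm_L(\omega)-\Sigma=\partial\,\Cm_L(e)\,\partial^T$. Put $V=\{0,\dots,n\}$ and let $\partial_A:\RR^V\to\RR^A$ be the restriction of $\partial$. We obtain
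\begin{equation*}
\EE\,q_A(\eta)=\tr\bigl(\Sigma_A^{-1}\Cm_L(\omega)_A\bigr)=n+\tr\bigl(M\,\Cm_L(e)_V\bigr),
\qquad M=\partial_A^T\Sigma_A^{-1}\partial_A .
\end{equation*}
The number $q_A(y)$ is the minimum of $\ip{y'}{\Sigma^+y'}$ over vectors $y'\perp\one$ that agree with $y$ on $A$. Writing $y'=\partial\phi'$ and using $\partial^T\Sigma^+\partial=4\pi^2\Sigma$, we get
\begin{equation*}
\ip\phi{M\phi}=4\pi^2\min\{\ip{\phi'}{\Sigma\phi'}:\ \phi'_V=\phi\}.
\end{equation*}
Lemma \ref{lem:monotone}, applied to $V$, now gives $4\pi^2D_{n+1}\le M\le4\pi^2\Sigma_V$ and shows that $M-4\pi^2D_{n+1}$ has trace norm $O(1)$. By Lemma \ref{lem:trace},
\begin{equation*}
\tr\bigl(M\,\Cm_L(e)_V\bigr)=\frac{n+1}L\sum_j2\pi s(j/L)e(j/L)+O(1)=n(\tau-1)+O(1).\qedhere
\end{equation*}
\end{proof}

\subsection{Determinants of arcs}
For $1\le n\le L-1$ let $\Delta_n=\ln\det\Cm_L(s)_{\{1,\dots,n\}}$, and let $\Delta_0=0$. The next lemma is a version on the cycle of the classical evaluation of a Toeplitz determinant with one Fisher--Hartwig singularity.

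\begin{lemma}\label{lem:det}
We have $\Delta_{L-1}=0$, and $\Delta_n=\frac14\ln d_L(n)+O(1)$ for $1\le n\le L-1$.
\end{lemma}

\begin{proof}
The $L$ principal minors of order $L-1$ of $\Cm_L(s)$ are equal, and their sum is the product of the nonzero eigenvalues, which is $L$. Thus $\Delta_{L-1}=0$.

Summing a geometric series gives
\begin{equation*}
\Cm_L(s)(x,y)=\frac1L\left(\cot\frac{\pi(x-y+\frac12)}L-\cot\frac{\pi(x-y-\frac12)}L\right).
\end{equation*}
Hence $e^{\Delta_n}$ is the absolute value of the determinant with columns $y=0,\dots,n$, one row of ones, and rows $\frac1L\cot\frac{\pi(x-y-1/2)}L$ for $x=1,\dots,n$. With $\zeta_y=e^{2\pi\ii(y+1/2)/L}$, this cotangent equals $\ii+2\ii\zeta_y/(z_x-\zeta_y)$, while $1=-\zeta_y/(0-\zeta_y)$. We therefore have a Cauchy determinant with nodes $0,z_1,\dots,z_n$ and $\zeta_0,\dots,\zeta_n$, and
\begin{equation*}
e^{\Delta_n}=\left(\frac2L\right)^n\prod_{r=1}^n\frac{s(r/L)^{2(n-r)+1}}{s((r-\frac12)/L)^{2(n-r)+2}} .
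\end{equation*}
Let $\alpha_n=\pi(n+\frac12)/L$ and $\Phi_n=\frac14\ln(\sin\alpha_n/\sin\alpha_0)$. For $1\le n\le L-2$ we find
\begin{align*}
\Delta_{n+1}-2\Delta_n+\Delta_{n-1}&=\ln\left(1-\frac{\sin^2(\pi/2L)}{\sin^2\alpha_n}\right),\\
\Phi_{n+1}-2\Phi_n+\Phi_{n-1}&=\frac14\ln\left(1-\frac{\sin^2(\pi/L)}{\sin^2\alpha_n}\right).
\end{align*}
Put $n^*=\min\{n,L-1-n\}$. Both fractions are at most $\frac34$ and are $O((n^*)^{-2})$. Moreover $\sin^2\frac\pi{2L}-\frac14\sin^2\frac\pi L=\sin^4\frac{\pi}{2L}$. So the second difference of $\Delta-\Phi$ at $n$ is $O((n^*)^{-4})$.

The sequence $\Delta-\Phi$ vanishes at $0$ and $L-1$, and the Dirichlet Green's function of this interval with pole at $n$ is bounded by $n^*$. Since $\sum_n(n^*)^{-3}\le C$, we get $\Delta_n=\Phi_n+O(1)=\frac14\ln d_L(n)+O(1)$.
\end{proof}

\subsection{Moments of linear statistics}

\begin{lemma}\label{lem:subgauss}
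For every $f:\ZZ_L\to\RR$ we have $\EE\,e^{\ip f\eta}\le e^{C\ip f{\Sigma f}}$. In particular, for every $p\ge1$,
\begin{equation*}
\EE|\ip f\eta|^p\le C_p\ip f{\Sigma f}^{p/2}.
\end{equation*}
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula,
\begin{equation*}
\Lambda(f):=\ln\EE\,e^{\ip fX}=\ln\det\Bigl[\frac1L\sum_xe^{f(x)}z_x^{j-k}\Bigr]_{0\le j,k<N}.
\end{equation*}
Interpolate $f$ by a real trigonometric polynomial of period $L$ with frequencies $|j|\le L/2$, and divide its $j$-th coefficient by $\frac{\sin(\pi j/L)}{\pi j/L}\ge\frac2\pi$. This produces a real polynomial $F$, with coefficients $F_j$, such that
\begin{equation*}
f(x)=\int_{-1/2}^{1/2}F(x+t)\,dt,\qquad NF_0=\rho\sum_xf(x),\qquad\sum_{j\ge1}j|F_j|^2\le C\ip f{\Sigma f}.
\end{equation*}
Let $T_t$ be the positive definite $N\times N$ matrix with entries
\begin{equation*}
\frac1L\sum_xe^{F(x+t)}e^{2\pi\ii(j-k)(x+t)/L}.
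\end{equation*}
Conjugating by a diagonal unitary matrix shows that $\ln\det T_t=\Lambda(F(\cdot+t))$. Since $\Lambda$ is convex and $\ln\det$ is concave,
\begin{equation*}
\Lambda(f)\le\int_{-1/2}^{1/2}\ln\det T_t\,dt\le\ln\det\int_{-1/2}^{1/2}T_t\,dt .
\end{equation*}
The last matrix is the transpose of the Toeplitz matrix of $e^F$. Theorem \ref{thm:szego} gives the exponential bound. The moment bounds follow by applying it to multiples of $f$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $a\in\{0,1\}^n$ be a configuration on an arc, and let $|a|$ be its number of particles. Regard its reflected extension $\bar a$ as a subset of $\ZZ_{2n}$, and define
\begin{equation*}
w(a)=P_{2n}(\bar a)^{1/2},\qquad Z_m(f)=\sum_{|a|=m}w(a)e^{\ip fa}.
\end{equation*}
By Proposition \ref{prop:var} and \eqref{eq:reflect}, for $y=a-\rho$ we have
\begin{equation}\label{eq:w}
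-\ln w(a)=\tfrac12\ip y{D_n^+y}+\ip y{\Rm_n(v)y}.
\end{equation}
For $f\perp\one$ set
\begin{equation*}
\mathcal E_m(f)=\ln Z_m(f)-\tfrac12\ip f{D_nf}+\tfrac14\ln n .
\end{equation*}

\begin{lemma}[The partition function estimate]\label{lem:Z}
For any $\delta\in(0,\frac12]$ there exists $C(\delta)$ such that for all $n$, all $\delta n\le m\le(1-\delta)n$ and all $f\in\RR^n$ with $f\perp\one$ we have
\begin{equation*}
\mathcal E_m(f)\le C(\delta)(1+\|\nabla f\|)^{14}.
\end{equation*}
\end{lemma}

We postpone the proof to Section \ref{sec:partition}. For arbitrary $m$, the inequalities $w\le1$ and $|f(x)|\le\sqrt n\|\nabla f\|$ give the crude bound
\begin{equation}\label{eq:crude}
\mathcal E_m(f)\le Cn^{3/2}(1+\|\nabla f\|).
\end{equation}

\begin{proposition}\label{prop:upper}
Let $A$ be an arc with $n\ge1$ sites and let $B$ consist of the $k\ge0$ sites immediately preceding $A$. If $n+k\le L-1$, then
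\begin{equation*}
H(X_A\mid X_B)\le h(\rho)n+\tfrac12(\Delta_{n+k}-\Delta_k)+C .
\end{equation*}
\end{proposition}

\begin{proof}
Write $D=D_n$. For each value of $X_B$ we construct a positive function $Q$ on $\{0,1\}^A$ of total mass at most one. Gibbs' inequality then gives
\begin{equation}\label{eq:gibbs}
H(X_A\mid X_B)\le-\EE\ln Q(X_A).
\end{equation}

\emph{The Gaussian field.}
By Lemma \ref{lem:monotone}, a centered Gaussian vector $G$ with covariance $\Sigma$ can be written as $G=G'+G''$, where the summands are independent centered Gaussian vectors and $G'$ is supported on $A$ with covariance $D$. Let $\xi=G''_A$. Then
\begin{equation}\label{eq:xi}
\EE\|\xi\|^2=\tr(\Sigma_A-D)\le C .
\end{equation}
For $y\in\RR^A$ let $\nu(y)=\ip\one y$. Since $\nu(G'_A)=0$, both $G_B$ and $\nu(G_A)=\nu(\xi)$ are functions of $G''$.

Fix $\eta_B$ and condition on $G_B=\eta_B$. Conditional laws of Gaussian vectors are taken in their continuous versions. Let $p$ be the conditional density of $G_A$ and $p_1$ that of $\nu(G_A)$. Let $p_2$ be the density of $G_A$ on the hyperplane $\nu(y)=\nu$, given in addition that $\nu(G_A)=\nu$. Then
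\begin{equation*}
p(y)=\sqrt n\,p_1(\nu(y))\,p_2(y).
\end{equation*}
Let $\alpha_\nu$ and $\beta_y$ be the laws of $\xi$ under the additional conditions $\nu(G_A)=\nu$ and $G_A=y$ respectively. By Bayes' formula, for $\nu=\nu(y)$,
\begin{equation}\label{eq:bayes}
\beta_y(d\xi)=\frac{p_0(y-\xi)}{p_2(y)}\,\alpha_\nu(d\xi),
\end{equation}
where $p_0$ is the density of $G'_A$ on $\one^\perp$. Put $f_\xi=D^+\xi$, so that $f_\xi\perp\one$. The nonzero eigenvalues of $2\pi D$ have product $\sqrt n$, and therefore
\begin{equation}\label{eq:p0}
p_0(y-\xi)=n^{-1/4}\exp\bigl(-\tfrac12\ip y{D^+y}+\ip{f_\xi}y-\tfrac12\ip{f_\xi}{Df_\xi}\bigr).
\end{equation}

\emph{The function $Q$.}
Let $\kappa=\sum_{m\in\ZZ}p_1(m-\rho n)$. For a configuration $a$ with $m$ particles put $y=a-\rho$, $\nu=m-\rho n$ and
\begin{equation*}
Q(a)=\frac{p_1(\nu)}\kappa\int\frac{w(a)e^{\ip{f_\xi}a}}{Z_m(f_\xi)}\,\alpha_\nu(d\xi).
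\end{equation*}
The integrals add up to one over the configurations with $m$ particles, so $\sum_aQ(a)\le1$. Substituting \eqref{eq:w}, \eqref{eq:bayes} and \eqref{eq:p0}, and using $\ip{f_\xi}a=\ip{f_\xi}y$, we see that the powers of $n$ cancel:
\begin{equation*}
Q(a)=\kappa^{-1}\,p(y)\,e^{-\ip y{\Rm_n(v)y}}\int e^{-\mathcal E_m(f_\xi)}\,\beta_y(d\xi).
\end{equation*}
By Jensen's inequality,
\begin{equation}\label{eq:four}
-\ln Q(a)\le\ln\kappa+\ip y{\Rm_n(v)y}-\ln p(y)+\int\mathcal E_m(f_\xi)\,\beta_y(d\xi).
\end{equation}
We now set $a=X_A$ and bound the expectations of the four terms.

\emph{The first term.}
The variance of $p_1$ is the minimum of $\ip g{\Sigma g}$ over functions $g$ that equal $1$ on $A$ and $0$ outside $A\cup B$. The site following $A$ is not in $A\cup B$, so $\|\partial g\|\ge1$. Since $s\ge s^2/2$, the variance is at least $\frac1{4\pi}$. Thus $\kappa\le1+\max p_1\le C$.

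\emph{The second and third terms.}
We have
\begin{equation*}
-\ln p(\eta_A)=\tfrac12(\Delta_{n+k}-\Delta_k)+\tfrac12\bigl(q_{A\cup B}(\eta)-q_B(\eta)\bigr).
\end{equation*}
By Lemmas \ref{lem:trace} and \ref{lem:q}, the two terms together have expectation
\begin{equation*}
\tfrac12(\Delta_{n+k}-\Delta_k)+\frac nL\sum_{j=0}^{L-1}v(j/L)\,\omega(j/L)+\frac{\tau n}2+O(1).
\end{equation*}
Since $v+\pi/s=u$, formula \eqref{eq:total} shows that the part linear in $n$ equals $\frac nL(H_L^N(L)+\frac12)=h(\rho)n+O(1)$.

\emph{The fourth term.}
Gaussian regression gives $\xi=TG_{A\cup B}+\zeta$, where $T$ is a fixed matrix and $\zeta$ is a centered Gaussian vector independent of $G_{A\cup B}$. By \eqref{eq:xi},
\begin{equation*}
\EE\|TG_{A\cup B}\|^2+\EE\|\zeta\|^2\le C .
\end{equation*}
In the expectation of the fourth term, $\xi$ is replaced by $\xi^*=T\eta_{A\cup B}+\zeta$, with $\zeta$ independent of $\eta$. By Lemma \ref{lem:subgauss}, the $L^{14}$ norm of each coordinate of $T\eta_{A\cup B}$ is at most $C$ times the standard deviation of the same coordinate of $TG_{A\cup B}$. Minkowski's inequality in $L^7$, applied to the sum of the squared coordinates, gives $\EE\|T\eta_{A\cup B}\|^{14}\le C$. In the same way $\EE\|\zeta\|^{14}\le C$. Moreover,
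\begin{equation*}
\|\nabla f_{\xi^*}\|=\|\Rm_n(s)D^+\xi^*\|\le2\pi\|\xi^*\|,
\end{equation*}
so $\EE\|\nabla f_{\xi^*}\|^{14}\le C$.

Take $\delta=\varepsilon/2$ and $m=|X_A|$. By Lemma \ref{lem:Z}, the event $\delta n\le m\le(1-\delta)n$ contributes at most $C$. Since $\ip{\one_A}{\Sigma\one_A}\le n$, Lemma \ref{lem:subgauss} shows that the complementary event has probability at most $2e^{-cn}$. By \eqref{eq:crude} and the Cauchy--Schwarz inequality it also contributes at most $C$.

Inserting these bounds into \eqref{eq:four} and \eqref{eq:gibbs} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:upper} with $k=0$ gives
\begin{equation*}
H_L^N(\ell)\le h(\rho)\ell+\tfrac12\Delta_\ell+C .
\end{equation*}
The number of particles is fixed, so $H_L^N(L-1)=H_L^N(L)$. For $\ell\le L-2$ apply Proposition \ref{prop:upper} with $k=\ell$ and $n=L-1-\ell$. Since $\Delta_{L-1}=0$, the chain rule yields
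\begin{equation*}
H_L^N(L)\le H_L^N(\ell)+h(\rho)(L-1-\ell)-\tfrac12\Delta_\ell+C .
\end{equation*}
This inequality is trivially true for $\ell=L-1$ as well. Together with \eqref{eq:total} it gives the matching lower bound. Hence
\begin{equation*}
H_L^N(\ell)=h(\rho)\ell+\tfrac12\Delta_\ell+O(1),
\end{equation*}
and the first claim follows from Lemma \ref{lem:det}. The second follows from the first, from \eqref{eq:total} and from $d_L(L-\ell)=d_L(\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sine}]
Fix $\ell$ and let $L\to\infty$ with $N/L\to\rho$. The correlation kernel of $\mathbb P_L^N$ on $\{1,\dots,\ell\}$ can be taken to be $\frac{\sin(\pi N(x-y)/L)}{L\sin(\pi(x-y)/L)}$, which converges to the sine kernel. So the entropies converge, $d_L(\ell)\to\ell$, and the first claim follows from Theorem \ref{thm:main}. In particular the entropy rate is $h(\rho)$. By stationarity, the conditional entropy of $(X_1,\dots,X_\ell)$ given the past is $h(\rho)\ell$. This gives the second claim.
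\end{proof}

\section{The partition function estimate}\label{sec:partition}

It remains to prove Lemma \ref{lem:Z}. In this section constants depend only on $\delta$, and $\delta n\le m\le(1-\delta)n$. We first treat a continuous determinant and then reduce the discrete one to it by an exact quadrature formula.

For a real even function $W$ on the unit circle with Fourier coefficients $W_j$, let
\begin{equation*}
\mathcal T_m(W)=[W_{j-k}+W_{j+k+1}]_{0\le j,k<m}.
\end{equation*}
This is the matrix with entries $\frac2\pi\int_0^\pi W(\theta)\cos((j+\frac12)\theta)\cos((k+\frac12)\theta)\,d\theta$, so it is monotone in $W$. For a sequence $b=(b_j)_{j\ge0}$ denote
\begin{equation*}
\mathcal S(b)=mb_0+\sum_{j\text{ odd}}b_j+\frac12\sum_{j\ge1}jb_j^2 .
\end{equation*}

\begin{lemma}\label{lem:cont}
If $b$ is a real even Lipschitz function with Fourier coefficients $b_j$, then
\begin{equation*}
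\ln\det\mathcal T_m(e^b)\le\mathcal S(b)+1+\frac1m\sum_{j\ge1}j^2b_j^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Both sides are continuous in the Sobolev space $H^1$, so we may assume that $b$ is a trigonometric polynomial and apply Theorem \ref{thm:BE}. Let $\beta=\frac1m\sum_{j\ge1}j^2b_j^2$ and $J=[\chi_{j+k+1}]_{j,k\ge m}$. Since $|\chi|=1$, Parseval's identity for $\chi'$ gives $\sum_jj^2|\chi_j|^2=2m\beta$. Therefore
\begin{equation*}
|\tr J|\le\sum_{j>2m}|\chi_j|\le\sqrt\beta,\qquad\|J\|_{HS}^2\le\sum_{j>2m}j|\chi_j|^2\le\beta .
\end{equation*}
The lemma follows from the inequality $|\det(1+J)|\le\exp(|\tr J|+\frac12\|J\|_{HS}^2)$.
\end{proof}

Every $f\in\RR^n$ has an expansion
\begin{equation*}
f(x)=f_0+2\sum_{j=1}^{n-1}f_j\cos j\theta_x,\qquad f_j=\frac1n\sum_{x=1}^nf(x)\cos j\theta_x .
\end{equation*}
We write $\mathcal S(f)$ for the value of $\mathcal S$ on $(f_0,\dots,f_{n-1},0,\dots)$. With $K=\|\nabla f\|$ we have
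\begin{equation}\label{eq:K}
\sum_{j<n}j^2f_j^2\le nK^2,\qquad
\ip f{D_nf}=\sum_{j<n}\frac{2n}\pi\sin\frac{\pi j}{2n}\,f_j^2=\sum_{j<n}jf_j^2+O(K^2).
\end{equation}
Define
\begin{equation*}
\mathcal D_m(f)=\det\Bigl[\frac2n\sum_{x=1}^ne^{f(x)}\cos\bigl((j+\tfrac12)\theta_x\bigr)\cos\bigl((k+\tfrac12)\theta_x\bigr)\Bigr]_{0\le j,k<m}.
\end{equation*}

\begin{lemma}\label{lem:disc}
For all $f\in\RR^n$ we have $\ln\mathcal D_m(f)\le\mathcal S(f)+C(1+\|\nabla f\|)^{14}$.
\end{lemma}

\begin{proof}
Let $K=\|\nabla f\|$. We work on the circle $\RR/2n\ZZ$, with angle $\theta=\pi y/n$ and distance $|\cdot|$. Move the site $x$ to the point $x-\frac12$ and extend $f$ to an even function on the $2n$ half--integer points. In this proof $x$ ranges over these points.

\emph{Quadrature.}
Fix an even function $\varphi:\RR\to[0,1]$ of Gevrey class $\frac54$ that equals $1$ on $[-2+2\delta,2-2\delta]$ and vanishes outside $[-2+\delta,2-\delta]$. Its Fourier transform decays at least as fast as $e^{-c|y|^{4/5}}$. By Poisson summation the kernel
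\begin{equation*}
\lambda(y)=\frac1{2n}\sum_{j\in\ZZ}\varphi(j/n)e^{\pi\ii jy/n}
\end{equation*}
satisfies $|\lambda(y)|\le Ce^{-|y|^{3/4}}$. Also $\sum_x\lambda(y-x)=1$ for all $y$. Put
\begin{equation*}
W(y)=\sum_xe^{f(x)}\lambda(y-x),\qquad F(y)=\sum_xf(x)\lambda(y-x).
\end{equation*}
For $|j|\le2m-1$ we have $\varphi(j/n)=1$, so $W_j$ equals the $j$-th discrete Fourier coefficient of $e^f$. Hence
\begin{equation}\label{eq:quad}
\mathcal D_m(f)=\det\mathcal T_m(W),
\end{equation}
and $\mathcal T_m(W)$ is positive definite, although $W$ need not be positive.

Similarly, $F_j=f_j$ for $0\le j<n$, $F_n=0$, $|F_j|\le|f_{2n-j}|$ for $n<j\le(2-\delta)n$, and $F_j=0$ for larger $j$. By \eqref{eq:K} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:F}
\sum_{j\ge1}j^2F_j^2\le CnK^2,\qquad\mathcal S(F)\le\mathcal S(f)+C(1+K)^2 .
\end{equation}

\emph{A majorant for $W$.}
For an integer point $z$ let $\sigma_z=(f(z+\frac12)-f(z-\frac12))^2$, so that $\sum_z\sigma_z=2K^2$. Set
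\begin{equation*}
E(y,t)=\sum_{|z-y|\le t}\sigma_z,\qquad\mu(y)=\sum_z\frac{\sigma_z}{1+|y-z|^2},\qquad R=(1+K)^6,
\end{equation*}
and let $\mathcal B=\{y:E(y,R)>1\}$. For $t\ge1$ we have $E(y,t)\le2K^2$ and $E(y,t)\le2t^2\mu(y)$. If $y\notin\mathcal B$, then also $E(y,t)\le2t^{1/3}$, as one sees by considering $t\le R$ and $t>R$ separately.

Let $x_0$ be a half--integer nearest to $y$ and let $t=1+|x-y|$. The Cauchy--Schwarz inequality gives $(f(x)-f(x_0))^2\le tE(y,t)$. Summing the resulting bounds against $\lambda$ estimates $F(y)-f(x_0)$. We conclude that $\varrho(x,y)=f(x)-F(y)$ satisfies
\begin{equation}\label{eq:three}
|\varrho|\le CKt^{1/2},\qquad\varrho^2\le Ct^3\mu(y),\qquad|\varrho|\le Ct^{2/3}\ \text{ if }y\notin\mathcal B .
\end{equation}
For every $y$ the first of these bounds gives
\begin{equation*}
W(y)e^{-F(y)}\le C\sum_xe^{CKt^{1/2}-|x-y|^{3/4}}\le e^{C(1+K)^3}.
\end{equation*}
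Next, $\sum_x\lambda(y-x)\varrho(x,y)=0$ and $|e^\varrho-1-\varrho|\le\varrho^2e^{|\varrho|}$. So for $y\notin\mathcal B$ the other two bounds in \eqref{eq:three} give
\begin{equation*}
W(y)e^{-F(y)}=1+\sum_x\lambda(y-x)(e^\varrho-1-\varrho)\le1+C\mu(y).
\end{equation*}
It follows that $W\le e^{F+r}$ everywhere, where
\begin{equation*}
r(y)=C\mu(y)+C(1+K)^3\max\{0,\,1-\dist(y,\mathcal B)\}.
\end{equation*}
The second term is omitted if $\mathcal B$ is empty. The function $r$ is even, nonnegative and Lipschitz.

\emph{The cost of the majorant.}
We have $|\mu'|\le\mu\le2K^2$ and $\int\mu\le CK^2$. If $\dist(y,\mathcal B)<1$, then $E(y,R+1)>1$. By Markov's inequality the set of such $y$ has measure at most $(2R+2)\cdot2K^2\le C(1+K)^8$. Therefore
\begin{equation*}
r+|r'|\le C(1+K)^3\ \text{ a.e.},\qquad\int(r+|r'|)\,dy\le C(1+K)^{11}.
\end{equation*}
By Parseval's identity, each of the quantities
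\begin{equation*}
nr_0,\qquad\Bigl|\sum_{j\ge1\text{ odd}}r_j\Bigr|=\frac{|r(0)-r(n)|}4,\qquad n\sum_{j\ge1}r_j^2,\qquad\frac1n\sum_{j\ge1}j^2r_j^2
\end{equation*}
is at most $C(1+K)^{14}$. By \eqref{eq:F} and the Cauchy--Schwarz inequality the same bound holds for $\sum_jjr_j^2$ and $\sum_jj|F_jr_j|$. Since $m\ge\delta n$, it also holds for $\frac1m\sum_jj^2(F_j+r_j)^2$. Thus \eqref{eq:quad}, the monotonicity of $\mathcal T_m$ and Lemma \ref{lem:cont} give
\begin{equation*}
\ln\mathcal D_m(f)\le\ln\det\mathcal T_m(e^{F+r})\le\mathcal S(F)+C(1+K)^{14}.
\end{equation*}
The lemma now follows from \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
Regard a configuration $a$ with $m$ particles as a subset of $\{1,\dots,n\}$. From the definition of $P_{2n}$,
\begin{equation*}
w(a)=(2n)^{-m}\prod_{x\in a}2\sin\theta_x\prod_{\{x,y\}\subset a}(2\cos\theta_x-2\cos\theta_y)^2 .
\end{equation*}
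The ratio $\cos((j+\frac12)\theta)/\cos\frac\theta2$ is a monic polynomial of degree $j$ in $2\cos\theta$. Hence
\begin{equation*}
w(a)=\left(\frac2n\right)^m\Bigl(\det\bigl[\cos\bigl((j+\tfrac12)\theta_x\bigr)\bigr]_{0\le j<m,\ x\in a}\Bigr)^2\prod_{x\in a}\tan\frac{\theta_x}2 .
\end{equation*}
The Cauchy--Binet formula gives $Z_m(f)=\mathcal D_m(f+g)$, where $g(x)=\ln\tan\frac{\theta_x}2$. Since $|g(x+1)-g(x)|\le C/\min\{x,n-x\}$, we have $\|\nabla g\|\le C$.

The coefficients of $g$ can be read off from the series $\ln\tan\frac\theta2=-2\sum_{i\ge1\text{ odd}}\frac{\cos i\theta}i$. The average of $\cos i\theta_x$ over $x$ is $(-1)^k$ if $i=2kn$, and is zero if $2n$ does not divide $i$. So $g_j=0$ for even $j<n$, while for odd $j<n$,
\begin{equation*}
g_j=-\frac1j-\sum_{k\ge1}(-1)^k\left(\frac1{2kn-j}+\frac1{2kn+j}\right)=-\frac1j+O\left(\frac1n\right).
\end{equation*}
For odd $j$ put $\epsilon_j=1+jg_j=O(j/n)$. Since $f_0=0$,
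\begin{equation*}
\mathcal S(f+g)=\frac12\sum_{j<n}jf_j^2+\sum_{j<n\text{ odd}}\left(\epsilon_jf_j+\frac{\epsilon_j^2}{2j}-\frac1{2j}\right).
\end{equation*}
Let $K=\|\nabla f\|$. By \eqref{eq:K} we have $\sum_j|\epsilon_jf_j|\le CK$. Also $\sum_j\epsilon_j^2/j\le C$, and the sum of $\frac1{2j}$ over odd $j<n$ is $\frac14\ln n+O(1)$. Using \eqref{eq:K} once more, we obtain
\begin{equation*}
\mathcal S(f+g)\le\tfrac12\ip f{D_nf}-\tfrac14\ln n+C(1+K)^2 .
\end{equation*}
Lemma \ref{lem:disc}, applied to $f+g$, completes the proof.
\end{proof}

\end{document}
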